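\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On the concentration of energy for solutions to the 3D Euler equations
satisfying Type I conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a solution of the 3D Euler or Navier--Stokes equations whose vorticity obeys a
Type I bound in $BMO$ cannot concentrate energy, at the blow-up time, on any set of Assouad
dimension less than three. This excludes curves, surfaces and regular fractals. For the Euler
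equations, where only points had been excluded, we also obtain a power rate, and we show that
every axisymmetric Type I blow-up conserves the energy.

\medskip
\noindent{\bf keywords:} Euler equations, Type I condition, energy measure, porous set
\end{abstract}

\section{Introduction}

Let $\nu\ge0$, and let $v$ solve
\begin{equation}\label{eq}
\begin{cases}
\partial_t v+(v\cdot\nabla)v=\nu\Delta v-\nabla p,\\[1mm]
\nabla\cdot v=0
\end{cases}
\qquad\text{in }\R^3\times(-1,0),
\end{equation}
where $p=R_iR_j(v_iv_j)$ and the $R_i$ are the Riesz transforms. Our main interest is the Euler
case $\nu=0$. We write $\omega=\curl v$, and we call $v$ \emph{regular in $[-1,0)$} if it belongs
to $C([-1,0);L^2)\cap L^\infty_{\loc}([-1,0);W^{1,\infty})$. A smooth solution can break down at
$t=0$ only if $\int_{-1}^0\|\omega\|_{BMO}\,dt=\infty$ (\cite{BKM,KT}). For $\nu=0$ breakdown does
occur. There are asymptotically self-similar $C^{1,\alpha}$ examples of finite energy
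(\cite{E,EGM}), and blow-up from smooth data is the subject of the recent preprints
\cite{ABC,O}.

We ask what happens to the energy at such a time. As $t\to0^-$, the field $v(t)$ converges weakly
in $L^2$ to a limit $v(0)$, and $|v(t)|^2dx$ converges to a measure $\E$, the \emph{energy
measure} of \cite{S,LS}. Any mass that $\E$ gives to a Lebesgue null set is missing from
$v(0)$. Shvydkoy \cite{S} proved for $\nu=0$ that if $v\in L^q(-1,0;L^\infty)$ with $q\ge\frac53$,
then the energy cannot concentrate on a set of Hausdorff dimension less than $3-\frac2{q-1}$.
Leslie and Shvydkoy \cite{LS} extended this to other Lebesgue classes, and for $\nu>0$ they
proved the energy equality under the bound $|v|\le C(-t)^{-1/2}$. Chae and Wolf \cite{CW2} proved
for $\nu=0$ that $\E$ has no atoms if $(-t)\|\nabla v(t)\|_{L^\infty}$ is bounded; see \cite{PG}
for a discussion of atoms when $\nu>0$.

For $U,\rho>0$ the transform
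\begin{equation}\label{scale}
v(x,t)\mapsto U^{-1}v(x_0+\rho x,\rho t/U)
\end{equation}
takes solutions of \eqref{eq} to solutions with viscosity $\nu/(U\rho)$. The following condition
is invariant with respect to both parameters.

\begin{defin}
A solution which is regular in $[-1,0)$ satisfies the \emph{Type I condition with constant $M$}
if
\begin{equation}\label{typeI}
\sup_{-1<t<0}(-t)\|\omega(t)\|_{BMO}\le M .
\end{equation}
\end{defin}

Dimensional analysis shows that \eqref{typeI} is the natural rate for concentration on a set of
any dimension $D<3$. If a fixed amount of energy lies within distance $\rho$ of such a set and
moves to smaller scales in one turnover time, then $U^2\rho^{3-D}\sim1$ and $\rho/U\sim -t$.
Hence $\rho\sim(-t)^{2/(5-D)}$ and $|\nabla v|\sim(-t)^{-1}$, whatever $D$ is. The theorem of
\cite{CW2} excludes the case of a point. The results of \cite{S,LS} do not apply, because the
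standard consequence of \eqref{typeI} is only $|v|\le C(-t)^{-3/5}$. To our knowledge it has
remained open whether a Type I solution can concentrate energy on a filament, a sheet or a
fractal. We answer this question for the following class of sets.

\begin{defin}
Let $0<\kappa\le\frac12$. A set $E\subset\R^3$ is \emph{$\kappa$-porous} if every open ball of
radius $r\le1$ contains an open ball of radius $\kappa r$ disjoint from $E$. A countable union of
such sets, with varying $\kappa$, is called \emph{$\sigma$-porous}. We write
$E_r=\{x:\dist(x,E)<r\}$.
\end{defin}

A bounded set is $\kappa$-porous for some $\kappa$ if and only if its Assouad dimension is less
than three (\cite{L}). The closure of a $\kappa$-porous set is $\kappa$-porous, and it has measure
zero by the Lebesgue density theorem.

\begin{thm}\label{thmA}
Let $v$ be a solution of \eqref{eq}, regular in $[-1,0)$, which satisfies \eqref{typeI}.
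\begin{itemize}
\item[(i)] For every $\nu\ge0$, each $\sigma$-porous set is $\E$-null.
\item[(ii)] Let $\nu=0$. There exist $\delta=\delta(M,\kappa)\in(0,1)$ and
$C=C(M,\kappa,\|v(-1)\|_{L^2})$ such that for every $\kappa$-porous set $E$ of diameter at most
one,
\begin{equation}\label{rate}
\int_{E_r}|v(x,t)|^2dx\le Cr^{\delta}\qquad\forall\,r\in(0,1],\quad t\in[-\tfrac12,0).
\end{equation}
\end{itemize}
\end{thm}

A point is $\frac12$-porous, and we put $\delta_0=\delta(M,\frac12)$. Let $\Sigma$ be the singular
set at $t=0$, that is, the set of $x$ such that $\omega$ is unbounded in
$B(x,r)\times(-r^2,0)$ for every $r\in(0,1)$.

\begin{thm}\label{thmB}
Let $v$ be as in Theorem \ref{thmA}, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\Sigma$ is $\sigma$-porous;
\item[(ii)] $\nu=0$ and $\mathcal H^{\delta_0}(\Sigma)=0$;
\item[(iii)] $\nu=0$ and $v$ is axisymmetric, with or without swirl.
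\end{itemize}
Then $v(t)\to v(0)$ strongly in $L^2(\R^3)$ as $t\to0^-$. In particular, the energy equality holds
on the closed interval $[-1,0]$.
\end{thm}

\begin{rem}
(a) Theorem \ref{thmA} goes beyond \cite{CW2} in three respects. Points are replaced by arbitrary
porous sets, the norm $\|\nabla v\|_{L^\infty}$ is replaced by $\|\omega\|_{BMO}$, and there is a
rate. Already for a point, \eqref{rate} and \eqref{interp} below give
\[
\|v(t)\|_{L^\infty}\le C(-t)^{-\frac{3-\delta_0}{5-\delta_0}},\qquad -\tfrac12\le t<0,
\]
which improves on the exponent $\frac35$.

\medskip\noindent
(b) Countable unions of Lipschitz graphs are $\sigma$-porous. So is, for each $s<3$, the set of
points $x$ at which $r^{-s}\E(B(x,r))$ stays between two positive constants as $r\to0$. Indeed,
it is a countable union of pieces on which these bounds are uniform, and counting disjoint balls
shows that each piece has Assouad dimension at most $s$. Thus none of the scenarios described
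after \eqref{typeI}, with $\E(B(x,r))\sim r^D$, can occur.

\medskip\noindent
(c) We do not prove the energy equality for all Type I solutions. Our results leave open an
energy loss carried by a set which is not $\sigma$-porous. Such a set may still have Hausdorff
dimension less than three. The exponent $\delta$ is obtained by compactness and is not explicit.
\end{rem}

Theorem \ref{thmA} rests on a rigidity theorem which needs no Type I condition at all.

\begin{thm}\label{thmC}
Let $v\in L^\infty_{\loc}((-1,0);H^1_{\loc}(\R^3)\cap L^\infty_{\loc}(\R^3))$ satisfy
\begin{equation}\label{vort}
\partial_t\omega+\curl\big((v\cdot\nabla)v\big)=0,\qquad\nabla\cdot v=0
\end{equation}
in the sense of distributions, and let
\[
\int_{-1}^0\Big\|\frac{v(\cdot,t)}{1+|x|}\Big\|_{L^\infty}dt<+\infty .
\]
Suppose that $F$ is closed and that $v(t)\to0$ in $L^2_{\loc}(\R^3\setminus F)$ as $t\to0^-$. Then
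\[
\big|\{x:\omega(x,t)\ne0\}\big|\le|F|\qquad\text{for a.e. }t\in(-1,0).
\]
\end{thm}

In particular, a nonzero regular Euler flow in $L^1(-1,0;L^\infty)$ cannot bring all of its energy
onto a closed null set, however fast its gradient grows.

\begin{rem}
A related idea appears in the work of Chae and Wolf \cite{CW1} on the 2D Boussinesq equations. There one
additional integration in time produces a factor $(-t)$, which offsets the growth allowed by a
Type I bound and raises the admissible Type I constant from $1$ to $2$. In \cite{CW2} the same
authors remove a harmonic gradient from the velocity and integrate a local energy estimate
finitely many times. This gives decay of any polynomial order, which they play against the
Type I bound along particle trajectories. We use the latter idea, as well as their strategy of
passing to a blow-up limit.

The new step is to integrate $k$ times on balls of radius comparable to $1/k$ and to let
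$k\to\infty$. As in Ovsyannikov's proof of the Cauchy--Kovalevskaya theorem, the factor $1/k!$
pays for the small radius. The vorticity then vanishes identically near $t=0$ wherever the energy
drains away, and no bound on the deformation of the flow is needed. The rescaling in the proof of
Theorem \ref{thmA} is modelled on the tangent measures of Preiss (see \cite{Ma}). The proof of
Theorem \ref{thmB}\,(iii) uses the argument of \cite{CW1} in its original form; for axisymmetric
flows see also \cite{CW3}.
\end{rem}

\section{Proof of the Main Theorems}

We write $B_R=B(0,R)$ and denote absolute constants by $c$. The following facts will be used.
\begin{itemize}
\item[(P1)] If $v\in L^2\cap W^{1,\infty}$ is divergence free, then
$\|\nabla v\|_{BMO}\le c\|\omega\|_{BMO}$. This is the boundedness of the Riesz transforms on
$BMO$.

\item[(P2)] For all $x\in\R^3$, $\ell>0$, and for every ball $B$,
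\begin{align}
|v(x)|&\le c\,\ell^{-3/2}\|v\|_{L^2(B(x,\ell))}+c\,\ell\,\|\nabla v\|_{BMO},\label{interp}\\
\|\nabla v\|_{L^4(B)}&\le C_B\big(\|v\|_{L^\infty(B)}+\|\nabla v\|_{BMO}\big).\label{grad}
\end{align}
For \eqref{interp}, let $G$ be the mean of $\nabla v$ over $B(x,\ell)$ and apply the inequalities
of Morrey and John--Nirenberg to $y\mapsto v(y)-G(y-x)$. For \eqref{grad}, note that the mean of
$\nabla v$ over $B$ is a boundary integral of $v$.

\item[(P3)] (DiPerna--Lions \cite{DL}.) Let $b\in L^1_{\loc}(I;H^1_{\loc}(O))$ be divergence free,
where $I$ is an open interval and $O\subset\R^3$ is open. Let
$f\in L^\infty_{\loc}(I;L^2_{\loc}(O;\R^m))$ satisfy $\partial_tf+b\cdot\nabla f=g\in L^1_{\loc}$.
Then $\partial_t\beta(f)+b\cdot\nabla\beta(f)=\nabla\beta(f)\cdot g$ for every $\beta\in C^1(\R^m)$
with bounded gradient.
\end{itemize}

Let $v$ be regular and satisfy \eqref{typeI}. Choosing $\ell=(-t)^{2/5}$ in \eqref{interp}, we get
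\begin{equation}\label{sup}
\|v(t)\|_{L^\infty}+\|p(t)\|_{L^2}\le C(-t)^{-3/5},
\end{equation}
with $C$ depending on $M$ and $\|v(-1)\|_{L^2}$. Hence, for $\zeta\in C_c^\infty(\R^3)$, the flux
\[
\Phi_\zeta(t)=\int\Big((|v|^2+2p)\,v\cdot\nabla\zeta+\nu|v|^2\Delta\zeta\Big)dx
\]
is integrable up to $t=0$. The local energy equality then shows that $\E$ exists and that
\begin{equation}\label{lee}
\int|v(t)|^2\zeta\,dx=\int\zeta\,d\E+2\nu\int_t^0\!\!\int|\nabla v|^2\zeta\,dx\,ds
-\int_t^0\Phi_\zeta(s)\,ds .
\end{equation}
Letting $\zeta$ increase to $1$, we also find
\begin{equation}\label{mass}
\E(\R^3)=\lim_{t\to0^-}\|v(t)\|_{L^2}^2 .
\end{equation}
The weak limit $v(0)$ exists because $\partial_tv$ is bounded in $H^{-3}$.

We begin with the iterated integration in time.

\begin{lem}\label{lem1}
There is an absolute constant $c_0>0$ with the following property. Let $B=B(x_0,2\rho)$, and let
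$v\in L^\infty_{\loc}((-1,0);H^1(B)\cap L^\infty(B))$ satisfy \eqref{vort} in $B\times(-1,0)$.
Put $a(t)=\|v(t)\|_{L^\infty(B)}$, and suppose that $\|v(t)\|_{L^2(B)}\to0$ as $t\to0^-$. Then
$\omega(t)=0$ in $B(x_0,\rho)$ for a.e.\ $t$ such that $\int_t^0a(s)\,ds\le c_0\rho$.
\end{lem}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. Let $\Lambda=(1-\Delta)^{-1}$ and
$\|f\|_{H^{-1}}^2=\langle f,\Lambda f\rangle$. For $\ell>0$ and $B(x,2\ell)\subset B$ we set
\[
q(x,t)=\|\zeta\curl u(t)\|_{H^{-1}}^2,\qquad u(y,t)=v(x+\ell y,t).
\]
Then
\begin{equation}\label{qbound}
q(x,t)\le c\,\ell^{-3}\|v(t)\|_{L^2(B)}^2 .
\end{equation}
The field $u$ satisfies $\partial_t\curl u+\ell^{-1}\curl((u\cdot\nabla)u)=0$. So
$\zeta\curl u$ is locally Lipschitz in $t$ with values in $H^{-1}$, and
\begin{equation}\label{qder}
\partial_tq(x,t)=-\frac2\ell\int(u\cdot\nabla)u\cdot\phi\,dy,\qquad
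\phi=\curl\big(\zeta\Lambda(\zeta\curl u)\big).
\end{equation}
The field $\phi\in H^1$ is divergence free and supported in $B_2$. We claim that if
$B(x,6\ell)\subset B$, then
\begin{equation}\label{claim}
|\partial_tq(x,t)|\le\frac{c\,a(t)}\ell\sup_{|x'-x|\le4\ell}q(x',t).
\end{equation}

\smallskip\noindent
\emph{Step 1: removal of a harmonic gradient.} Let $w$ be the orthogonal projection of $u$ in
$L^2(B_3)$ onto the closure of the divergence free fields in $C_c^\infty(B_3)$. Then $h=u-w$ is
the gradient of a harmonic function, and $\|h\|_{L^2(B_3)}\le\|u\|_{L^2(B_3)}$. Therefore
\begin{equation}\label{hbound}
\|\nabla h\|_{L^\infty(B_2)}\le c\,a,\qquad\nabla\cdot w=0,\qquad\curl w=\curl u .
\end{equation}
We show that
\begin{equation}\label{wbound}
\|w\|_{L^2(B_3)}^2\le c\sup_{|x'-x|\le4\ell}q(x',t).
\end{equation}
Let $\varphi\in C_c^\infty(B_3)$ be divergence free, and put $Y_0=\curl(-\Delta)^{-1}\varphi$.
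Then $\curl Y_0=\varphi$ and $\|Y_0\|_{H^1(B_4)}\le c\|\varphi\|_{L^2}$. In the simply connected
shell $3<|y|<4$ we have $Y_0=\nabla g$, where $\|g\|_{H^2}\le c\|\varphi\|_{L^2}$. Let $\xi$ be a
fixed smooth function which vanishes near $\overline{B_3}$ and equals $1$ near $\partial B_4$.
Then $Y=Y_0-\nabla(\xi g)$ has compact support in $B_4$, and
\[
\curl Y=\varphi,\qquad\|Y\|_{H^1}\le c\|\varphi\|_{L^2},\qquad
\int w\cdot\varphi\,dy=\int\curl u\cdot Y\,dy .
\]
We split $Y$ by a fixed partition of unity subordinate to finitely many unit balls centered in
$\overline{B_4}$. On each of these balls the corresponding translate of $\zeta$ equals $1$. Taking
the supremum over $\varphi$ gives \eqref{wbound}.

\smallskip\noindent
\emph{Step 2: proof of \eqref{claim}.} Put $\Psi=\Lambda(\zeta\curl w)$, so that
$\|\Psi\|_{H^1}\le c\|w\|_{L^2(B_3)}$. We have
\[
\zeta\curl w=\curl(\zeta w)-\nabla\zeta\times w,\qquad
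\curl\curl(\zeta w)=-\Delta(\zeta w)+\nabla(\nabla\zeta\cdot w).
\]
Since $-\Delta\Lambda=1-\Lambda$, it follows that $\phi=\zeta^2w+\mathcal R$, where
\[
\mathcal R=\nabla\zeta\times\Psi
+\zeta\Lambda\big[-\zeta w+\nabla(\nabla\zeta\cdot w)-\curl(\nabla\zeta\times w)\big].
\]
The remainder is supported in $B_2$ and satisfies $\|\mathcal R\|_{H^1}\le c\|w\|_{L^2(B_3)}$. Next,
\[
(u\cdot\nabla)u=(u\cdot\nabla)w+(w\cdot\nabla)h+\tfrac12\nabla|h|^2,
\]
and the last term is orthogonal to $\phi$. Integration by parts gives
\[
\int(u\cdot\nabla)u\cdot\phi
=-\frac12\int|w|^2u\cdot\nabla\zeta^2-\int w\cdot(u\cdot\nabla)\mathcal R
+\int(w\cdot\nabla)h\cdot\phi .
\]
By \eqref{hbound}, each term on the right is bounded by $c\,a\|w\|_{L^2(B_3)}^2$. Together with
\eqref{qder} and \eqref{wbound} this proves \eqref{claim}.

\smallskip\noindent
\emph{Step 3: iteration.} Let $k\ge1$ be an integer, let $\ell=\rho/(10k)$, and set
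\[
Q_j(t)=\sup_{|x-x_0|\le\rho+4j\ell}q(x,t),\qquad j=0,\dots,k .
\]
By \eqref{qbound}, $q(x,t)\to0$ as $t\to0^-$. Hence \eqref{claim} yields
\[
Q_j(t)\le\frac c\ell\int_t^0a(s)\,Q_{j+1}(s)\,ds,\qquad j=0,\dots,k-1 .
\]
Put $d(t)=\int_t^0a\,ds$. We apply this inequality $k$ times and use \eqref{qbound} and
$k!\ge(k/e)^k$. The result is
\[
Q_0(t)\le\frac1{k!}\Big(\frac{c\,d(t)}\ell\Big)^k\sup_{t<s<0}Q_k(s)
\le Ck^3\Big(\frac{10\,e\,c\,d(t)}\rho\Big)^k,
\]
with $C$ independent of $k$. If $d(t)\le c_0\rho$ and $c_0=(20\,e\,c)^{-1}$, then
$Q_0(t)\le Ck^32^{-k}$.

Finally let $\varphi\in C_c^\infty(B(x_0,\rho))$. We split $\varphi$ by a partition of unity
subordinate to $O(k^3)$ balls of radius $\ell$ centered in $B(x_0,\rho)$, with gradients of size
$O(1/\ell)$. This gives
\[
\Big|\int\omega(t)\cdot\varphi\,dx\Big|\le C_\varphi\,k^3\ell^2\,Q_0(t)^{1/2}\longrightarrow0
\qquad\text{as }k\to\infty . \qedhere
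\]
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thmC}.}
Equation \eqref{vort} can be written as $\partial_t\omega+v\cdot\nabla\omega=(\omega\cdot\nabla)v$,
and the right side lies in $L^1_{\loc}$. We apply (P3) with
$\beta_\eps(\xi)=|\xi|^2/(\eps+|\xi|^2)$. The function $|\xi|\,|\nabla\beta_\eps(\xi)|$ is bounded
by $1$ and tends to zero pointwise as $\eps\to0$. By dominated convergence, the indicator function
$\chi$ of $\{\omega\ne0\}$ satisfies
\[
\partial_t\chi+\nabla\cdot(v\chi)=0 .
\]
Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $g(t)=\|v(t)/\langle x\rangle\|_{L^\infty}$. Choose a
smooth nonincreasing function $\psi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For
$R_0>1$ put
\[
\phi(x,t)=\psi\big(\langle x\rangle/R(t)\big),\qquad R(t)=R_0\exp\int_{-1}^tg\,ds .
\]
Then $\partial_t\phi+v\cdot\nabla\phi\ge0$, so $\int\chi\phi\,dx$ is essentially nondecreasing in
$t$. Since $g$ is integrable, all the functions $\phi(\cdot,t)$ are supported in one ball $B'$.

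Let $K\subset B'\setminus F$ be compact. Covering $K$ by finitely many small balls and using
Lemma \ref{lem1}, we see that $\chi(t)=0$ on $K$ for a.e.\ $t$ close to $0$. Therefore
\[
\int_{\langle x\rangle\le R_0}\chi(x,t)\,dx\le|B'\setminus K|\qquad\text{for a.e. }t\in(-1,0).
\]
The theorem follows by exhausting $B'\setminus F$ with compact sets and letting $R_0\to\infty$.
\qed

\bigskip
The next lemma is a quantitative form of this rigidity. For a regular solution satisfying
\eqref{typeI} we define the measure
\begin{equation}\label{mdef}
m=\E+\Big(2\nu\int_{-1}^0|\nabla v|^2dt\Big)dx .
\end{equation}

\begin{lem}\label{lem2}
For all $M$, $\kappa$ and $A\ge1$ there exists $\eps\in(0,\frac14]$ with the following property.
Let $0\le\nu\le\eps$, and let $v$ be a regular solution of \eqref{eq} satisfying \eqref{typeI}.
Suppose that $E$ is $\kappa$-porous and that
\begin{equation}\label{hyp}
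m(B_R)\le AR^{7/2}\quad\forall\,R\ge1,\qquad m(B_{1/\eps}\setminus E_\eps)\le\eps .
\end{equation}
Then $\E(B_1)<1$.
\end{lem}

\begin{proof}
\emph{Step 1: bounds independent of the total energy.} Let $\nu\le1$, assume the first condition
in \eqref{hyp}, and put
\[
N(t)=\sup_{R\ge1}R^{-7/2}\int_{B_R}|v(t)|^2dx .
\]
This is a bounded function of $t$. Taking $\ell=R(-t)^{2/5}$ in \eqref{interp}, we obtain
\begin{equation}\label{growth}
\|v(t)\|_{L^\infty(B_R)}\le cR\,(-t)^{-3/5}\big(M+N(t)^{1/2}\big)\qquad\forall\,R\ge1 .
\end{equation}
We write $p=p_1+p_2$ with $p_1=R_iR_j(v_iv_j\mathbf 1_{B_{4R}})$. Then
\begin{equation}\label{press}
\begin{aligned}
\|p_1\|_{L^2}&\le c\|v\|_{L^\infty(B_{4R})}\|v\|_{L^2(B_{4R})},\\
\|\nabla p_2\|_{L^\infty(B_{2R})}&\le c\int_{|y|>4R}\frac{|v|^2}{|y|^4}\,dy\le cNR^{-1/2}.
\end{aligned}
\end{equation}
Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(B_2)$, $0\le\zeta\le1$ and $\zeta=1$ on
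$B_1$. In $\Phi_{\zeta_R}$ we may replace $p_2$ by $p_2-p_2(0)$. By \eqref{growth} and
\eqref{press},
\[
|\Phi_{\zeta_R}(t)|\le c\,(-t)^{-3/5}\big(1+M+N^{1/2}\big)N\,R^{7/2}.
\]
Inserting this into \eqref{lee}, we find
\[
N(t)\le12A+c\int_t^0(-s)^{-3/5}\big(1+M+N(s)^{1/2}\big)N(s)\,ds .
\]
The right side is continuous in $t$ and equals $12A$ at $t=0$. Hence there is
$\tau=\tau(M,A)\in(0,1)$ such that $N\le24A$ on $[-\tau,0)$. The same estimates apply to the flux
of any nonnegative $\varphi\in C_c^\infty(\R^3)$. So \eqref{lee} gives, for $-\tau\le t<0$,
\begin{equation}\label{twoside}
\int\varphi\,d\E-C(-t)^{2/5}\le\int|v(t)|^2\varphi\,dx\le\int\varphi\,dm+C(-t)^{2/5},
\end{equation}
where $C$ depends only on $M$, $A$ and $\varphi$.

\smallskip\noindent
\emph{Step 2: passage to the limit.} Suppose that the lemma is false. Then there are
$\eps_n\to0$, viscosities $\nu_n\le\eps_n$, solutions $v_n$ and $\kappa$-porous sets $E^n$ which
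satisfy the hypotheses, while $\E_n(B_1)\ge1$.

Let $I\subset(-\tau,0)$ be a compact interval and let $R\ge1$. By \eqref{growth} and \eqref{grad},
the sequence $v_n$ is bounded in $L^\infty(I;W^{1,4}(B_R))$. By \eqref{press}, $\partial_tv_n$ is
bounded in $L^\infty(I;H^{-2}(B_R))$. Hence a subsequence converges locally uniformly in
$\R^3\times(-\tau,0)$. The limit $v$ belongs to $L^\infty_{\loc}((-\tau,0);W^{1,4}_{\loc})$, solves
\eqref{vort}, and satisfies
\begin{equation}\label{limit}
|v(x,t)|\le C(1+|x|)(-t)^{-3/5},\qquad\int_{B_R}|v(t)|^2dx\le24AR^{7/2}\quad\forall\,R\ge1 .
\end{equation}

We may also assume that $\min\{1,\dist(\cdot,E^n)\}$ converges locally uniformly to a
$1$-Lipschitz function. Its zero set $F$ is closed and $\kappa$-porous, so $|F|=0$. Every compact
subset of $\R^3\setminus F$ lies in $B_{1/\eps_n}\setminus(E^n)_{\eps_n}$ for large $n$. Passing to
the limit in \eqref{twoside}, we therefore obtain
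\begin{equation}\label{two}
v(t)\to0\ \text{ in }L^2_{\loc}(\R^3\setminus F),\qquad
\liminf_{t\to0^-}\int_{B_2}|v(t)|^2dx\ge1 .
\end{equation}

After a rescaling of time, Theorem \ref{thmC} applies to $v$ and shows that $\omega\equiv0$. Thus
$v(t)$ is harmonic. By the second bound in \eqref{limit} and the mean value property, it is
constant in $x$. The two statements in \eqref{two} now contradict each other.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thmA}.}

\smallskip\noindent
\underline{\it Proof for (ii):}
Put $c_1=500\sum_{k\ge0}2^{-k/4}$, and let $\eps$ be given by Lemma \ref{lem2} for $M$, $\kappa$
and $A=48c_1$. We define
\[
\lambda=\eps^2,\qquad\eta=\eps^4/500,\qquad C_*=\|v(-1)\|_{L^2}^2+2000\,\eps^{-2}.
\]
Fix $t_1\in[-\frac12,0)$, and write $\mu=|v(t_1)|^2dx$ and $f(r)=\mu(E_r)$. We claim that
\begin{equation}\label{geom}
f(\lambda^j)\le C_*(1+\eta)^{-j}\qquad\forall\,j\in\mathbb Z .
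\end{equation}
This implies \eqref{rate} with $C=2C_*$ and $\delta=\log(1+\eta)/\log(1/\lambda)$.

The claim holds for $j\le0$ by conservation of energy. Suppose that $j\ge1$ is the first index for
which it fails, and set $r=\lambda^j$ and $\rho=r/\eps\le1$. Then
$f(\lambda^{j-l})\le(1+\eta)^lf(r)$ for all $l\ge0$. Since
$1+\eta\le2\le\lambda^{-1/4}$, it follows that
\begin{equation}\label{slow}
\mu(E_{\rho/\eps}\setminus E_r)\le\eta f(r),\qquad f(R\rho)\le4R^{1/4}f(r)\quad\forall\,R\ge1 .
\end{equation}

Let $\{x_i\}$ be a maximal $\rho/2$-separated subset of $E$. It has at most $125\rho^{-3}$
elements. The balls $B(x_i,\rho)$ cover $E_r$. For $R\ge1$ the balls $B(x_i,R\rho)$ lie in
$E_{R\rho}$, and each point belongs to at most $125R^3$ of them. Put
\[
\mu_i=\mu(B(x_i,\rho)),\qquad g_i=\sum_{k\ge0}2^{-7k/2}\mu(B(x_i,2^k\rho)),\qquad
h_i=\mu(B(x_i,\rho/\eps)\setminus E_r).
\]
By \eqref{slow} and the failure of \eqref{geom} at $j$,
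\[
\sum_ig_i\le c_1f(r),\qquad\sum_ih_i\le\frac\eps4f(r),\qquad
\sum_i4\rho^5\le500\,\eps^{-2}\lambda^{2j}\le\frac14f(r).
\]
On the other hand $\sum_i\mu_i\ge f(r)$. Hence there is an index $i$ such that
\begin{equation}\label{good}
\mu_i\ge\frac{g_i}{4c_1}+\frac{h_i}\eps+4\rho^5 .
\end{equation}

Let $U=(\mu_i/\rho^3)^{1/2}$. By \eqref{good} we have $\rho/U\le\frac12$, so
\[
\tilde v(y,s)=U^{-1}v(x_i+\rho y,\,t_1+\rho s/U)
\]
is a regular Euler solution on $[-1,0)$. It satisfies \eqref{typeI} with the same constant,
because $t_1-t\le-t$. Its energy measure is $G\mapsto\mu(x_i+\rho G)/\mu_i$, and this measure
gives mass $1$ to $B_1$. By \eqref{good}, the hypotheses \eqref{hyp} hold with $A=48c_1$ and with
the $\kappa$-porous set $(E-x_i)/\rho$. This contradicts Lemma \ref{lem2} and proves \eqref{geom}.

\medskip\noindent
\underline{\it Proof for (i):}
It suffices to show that $\E(E)=0$ for a compact $\kappa$-porous set $E$ of diameter at most one.
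If $\nu=0$, then $E_r$ is open and (ii) gives $\E(E)\le\E(E_r)\le Cr^\delta$ for every $r\le1$.

Let $\nu>0$, and suppose that $\E(E)>0$. Let $S$ be the set of $x$ such that $v$ is unbounded in
$B(x,r)\times(-r^2,0)$ for every $r\in(0,1)$. By the partial regularity theorem,
$\mathcal H^1(S)=0$ (\cite{CKN}; see \cite{LaS} for the version with backward cylinders). Outside
$S$ the measure $\E$ is absolutely continuous, so $\E(E\cap S)>0$.

Let $m$ be the finite measure \eqref{mdef}. We use two standard density theorems
(\cite[Chapters 2 and 6]{Ma}). For $m$-a.e.\ $x_0\in E$, and for $m$-a.e.\ $x_0$ in a set of
$\mathcal H^1$ measure zero, respectively,
\begin{equation}\label{dens}
\lim_{\rho\to0}\frac{m(B(x_0,\rho)\setminus E)}{m(B(x_0,\rho))}=0,\qquad
\limsup_{\rho\to0}\frac{m(B(x_0,\rho))}\rho=+\infty .
\end{equation}
Fix $x_0\in E\cap S$ with both properties, and put $\theta(\rho)=m(B(x_0,\rho))/\rho$. Choose
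$\rho_k\ge1/k$ with $\theta(\rho_k)\ge\frac12\sup_{\rho\ge1/k}\theta(\rho)$. Then
$\theta(\rho_k)\to\infty$ and $\rho_k\to0$, and
\[
m(B(x_0,R\rho_k))\le2R\,m(B(x_0,\rho_k))\qquad\forall\,R\ge1 .
\]
Since $|E|=0$, the measures $m$ and $\E$ agree on $E$. So \eqref{dens} shows that
$\mu_k:=\E(B(x_0,\rho_k))\ge\frac12m(B(x_0,\rho_k))$ for large $k$.

We apply \eqref{scale} with $\rho=\rho_k$ and $U=(\mu_k/\rho_k^3)^{1/2}$. The time unit $\rho_k/U$
and the new viscosity $\nu(\rho_k/\mu_k)^{1/2}$ both tend to zero. The new energy measure gives
mass $1$ to $B_1$, and the new measure \eqref{mdef} is at most
$G\mapsto m(x_0+\rho_kG)/\mu_k$. Hence, for any fixed $\eps$ and large $k$, the hypotheses
\eqref{hyp} hold with $A=4$ and with the set $(E-x_0)/\rho_k$. This contradicts Lemma \ref{lem2}.
\qed

\bigskip\noindent
{\bf Proof of Theorem \ref{thmB}.}
It is enough to find a closed set $Z$ such that
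\begin{equation}\label{Z}
|Z|=\E(Z)=0,\qquad v(t)\to v(0)\ \text{ in }L^2_{\loc}(\R^3\setminus Z).
\end{equation}
Indeed, in that case $\E=|v(0)|^2dx$. By \eqref{mass} the norms converge, and weak convergence
becomes strong convergence.

\medskip\noindent
\underline{\it Proof for (i) and (ii):}
We take $Z=\Sigma$. Near each point outside $\Sigma$, the interior div--curl estimate bounds
$v(t)$ in $H^1$ as $t\to0^-$. So the convergence there is strong. In both cases $|\Sigma|=0$. In
case (i), $\E(\Sigma)=0$ by Theorem \ref{thmA}\,(i). In case (ii), the same follows from the bound
$\E(B(x,r))\le Cr^{\delta_0}$ given by \eqref{rate}.

\medskip\noindent
\underline{\it Proof for (iii):}
We take for $Z$ the axis of symmetry, which is porous. By Theorem \ref{thmA}, only the convergence
in \eqref{Z} has to be proved. In cylindrical coordinates $(\varrho,\vartheta,x_3)$ write
$v=b+v^\vartheta e_\vartheta$, $\Gamma=\varrho v^\vartheta$ and
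$\Omega=\omega^\vartheta/\varrho$. Away from the axis we have $\nabla\cdot b=0$,
$\curl b=\varrho\,\Omega\,e_\vartheta$, and
\begin{equation}\label{axi}
\partial_t\Gamma+b\cdot\nabla\Gamma=0,\qquad
\partial_t\Omega+b\cdot\nabla\Omega=\varrho^{-4}\partial_3\Gamma^2 .
\end{equation}
In the transport terms $b$ may be replaced by $v$.

Fix $x_0\notin Z$ and $0<d<\frac15\dist(x_0,Z)$, and write $B^j=B(x_0,jd)$. By \eqref{sup} there
is $t_0\in(-1,0)$ with $\int_{t_0}^0\|v\|_{L^\infty}dt<d$. A particle trajectory which meets $B^3$
during $[t_0,0)$ therefore stays in $B^4$ on this interval. Along such trajectories $\Gamma$ is
uniformly bounded. By \eqref{grad} and \eqref{sup} we have
$\|\nabla\Gamma(t)\|_{L^2(B^4)}\le C(-t)^{-1}$. We integrate the second equation in \eqref{axi}
along the flow, which preserves volume, and obtain
\[
\|\Omega(t)\|_{L^2(B^3)}\le C+C\int_{t_0}^t\frac{ds}{-s}.
\]
The interior div--curl estimate now gives
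\begin{equation}\label{logb}
\|b(t)\|_{H^1(B^2)}\le C\log\frac e{-t},\qquad t_0\le t<0 .
\end{equation}

Let $\zeta\in C_c^\infty(B^2)$. Since $\partial_tv$ is bounded in $H^{-3}$, interpolation with
\eqref{logb} yields
\[
\|\zeta(b(t)-b(s))\|_{L^2}\le C(-t)^{1/4}\Big(\log\frac e{-t}\Big)^{3/4},\qquad t\le s\le t/2 .
\]
Summing over dyadic intervals, we see that $b(t)$ converges in $L^2_{\loc}(B^2)$.

It remains to treat $\Gamma$. Here the second integration in time enters: by \eqref{logb},
$b\in L^1(t_0,0;H^1(B^2))$. For $t\ge0$ we extend $b$ by zero and $\Gamma$ by its weak limit
$\Gamma(0)$. Then $\Gamma$ is a bounded solution of the first equation in \eqref{axi} on
$B^2\times(t_0,1)$. By (P3), so is $\Gamma^2$. Consequently $\int\zeta\,\Gamma(t)^2dx$ is
continuous at $t=0$, and $\Gamma(t)\to\Gamma(0)$ in $L^2_{\loc}(B^2)$. This proves \eqref{Z}.
\qed

\end{document}
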